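\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\supp{\mathop{\mathrm{supp}}\nolimits}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\op}{\mathfrak{op}^A}
\newcommand{\Op}{\mathfrak{Op}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fR}{\mathfrak{R}}
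\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fV}{\mathfrak{V}}

\title{Magnetic Weyl Super Calculus:\\ quantum Ruelle--Pollicott resonances, exponential mixing, and the sharp decoherence threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the spectrum of the completely positive and trace preserving super operators obtained by quantizing a nonlinear Anosov map in a constant magnetic field of strength $h$ and adding decoherence of strength $D$. On periodic symbols their Fredholm determinant extends smoothly to $D=0$ and $h=0$, and at $h=D=0$ it equals Ruelle's dynamical determinant. Hence the closed quantum system has Ruelle--Pollicott resonances of its own, which are the zero-noise limits of eigenvalues and which converge to the classical resonances. For small $h$ the system mixes exponentially, and the semiclassical expansion of its correlation functions holds uniformly in time.

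For the usual finite-dimensional quantum maps we prove that the eigenvalues converge to the classical resonances, with multiplicities, whenever $h^2\log(1/h)\ll D\ll1$. The lower bound on $D$ cannot be weakened in general.

The proofs rest on a dyadic matrix representation of super operators and use no anisotropic spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

Lee and Lein \cite{LL22,LL25} lifted the magnetic Weyl calculus \cite{MP} from operators to super operators. Cornean and Thorn \cite{CT} then gave criteria in this calculus for Schatten-class properties and complete positivity, with a view to open quantum systems in infinite dimensions. Once a super operator is known to be a quantum channel, one wants to know its eigenvalues, since they give the rates at which the system relaxes.

For chaotic systems there is a long-standing prediction. The correlations of a classical Anosov map decay at rates called Ruelle--Pollicott resonances \cite{Ruelle,Pollicott}, which are stable under small noise \cite{BKL,GL}. A weakly decohered quantization of the map should have these same numbers as its eigenvalues. Numerical evidence was given by Garc\'ia-Mata, Saraceno, and Spina \cite{GSS}; see also Braun \cite{Braun}. For infinitely extended systems, Prosen \cite{Prosen} proposed that the unitary dynamics already has resonances, and Mori \cite{Mori} argued that they govern the spectral gap in the limit of weak dissipation.

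The closest rigorous result is due to Nonnenmacher \cite{Non}. He proved that at \emph{fixed} noise strength $D$ the quantum spectrum converges to the noisy classical one as $h\to0$, and he observed that the limits $h\to0$ and $D\to0$ do not commute. For nonlinear maps, Fannjiang, Nonnenmacher, and Wo{\l}owski \cite{FNW} estimated relaxation times as long as these are shorter than the Ehrenfest time. Linear maps are explicitly solvable \cite{Non,FNW,BNS}, but their only resonance is $1$. For Lindblad equations, the quantum and classical evolutions are known to stay close on long time intervals when $D\gg h^{4/3}$ \cite{HRR,GZ}, and this exponent is optimal for general Hamiltonians \cite{HRR2}.

We prove both predictions for quantized Anosov maps of the torus, with no smallness assumption on the nonlinearity. The super calculus suggests the mechanism. A super operator moves a \emph{pair} of points, a left one and a right one, and on the covering space the distance between two Anosov orbits has no local maximum on a coarse time scale. We turn this fact into estimates valid for all times, uniformly in $h$ and $D$. The use of dyadic decompositions is inspired by Baladi and Tsujii \cite{BT}, and the view of resonances as escape to high frequencies by \cite{FRS,DZ}.

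\paragraph{Outline:} Section \ref{sec:prelim} describes the model, first briefly and then in detail. Section \ref{sec:dyadic} contains the main estimate, Theorem \ref{thm:key}. From it we deduce:
\begin{itemize}
\item Existence of quantum resonances, and smoothness of the determinant in $(h,D)$ down to $h=D=0$, in Section \ref{sec:res}, see Theorem \ref{thm:det}.
\item Exponential mixing, and a semiclassical expansion valid for all times even without noise, in Section \ref{sec:mix}, see Theorem \ref{thm:mix}.
\item Convergence of the spectrum of finite-dimensional noisy quantum maps for $h^2\log(1/h)\ll D\ll1$, and optimality of this range, in Section \ref{sec:finite}, see Theorem \ref{thm:finite} and Proposition \ref{prop:sharp}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{The Model in Brief}

Let $d$ be even and let $J$ be the standard symplectic $d\times d$ matrix. We take the constant magnetic field $B=hJ$ on $\R^d$, $0<h\le1$, in the transversal gauge $A_n(x)=\frac12\sum_jx_jB_{jn}$. The magnetic momenta $P^A=-i\nabla-A$ satisfy $[P^A_j,P^A_n]=ihJ_{jn}$. Thus momentum space is a phase space in which the field strength acts as Planck's constant.

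Let $\T^d=\R^d/2\pi\Z^d$ and $e_k(\xi)=e^{ik\cdot\xi}$. The magnetic Weyl quantization of a smooth periodic function $\phi=\sum_{k\in\Z^d}\hat\phi(k)e_k$ of the momentum is the Hofstadter-type operator
\[
\op(\phi)=\sum_{k\in\Z^d}\hat\phi(k)w_k,\qquad (w_ku)(x)=\big(e^{ik\cdot P^A}u\big)(x)=e^{-\frac{ih}{2}x\cdot Jk}u(x+k).
\]

Fix an integer matrix $M$ with $MJM^\top=J$ and a real function $H\in C^\infty([0,1]\times\T^d)$. Let $g$ be the time-one map of $\dot\xi=J\nabla H_t(\xi)$ on $\R^d$, put $F=M\circ g$, and let $f$ be the induced diffeomorphism of $\T^d$. \emph{Our standing assumption is that $f$ is Anosov.} This means that the tangent bundle is the sum of two continuous invariant subbundles, one exponentially contracted by the iterates of $f$ and the other by those of $f^{-1}$.

The quantization of $f$ is the unitary $U=U_MV_1$ on $L^2(\R^d)$, where $(U_Mu)(x)=u(M^\top x)$ and $ih\partial_tV_t=\op(H_t)V_t$, $V_0=1$. Decoherence is generated by the Lindblad super operator whose jump operators are the positions $Q_j$:
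\[
\mathfrak N_D=\exp\Big(-D\sum_{j=1}^d[Q_j,[Q_j,\,\cdot\,]]\Big),\qquad D\geq0.
\]
Its super symbol in the sense of \cite{LL22,CT} is $e^{-D|x_L-x_R|^2}$, and it multiplies integral kernels by this function. It is a Gaussian average of conjugations by $e^{iv\cdot Q}$, so
\[
\fC_{h,D}(S)=U\,\mathfrak N_D(S)\,U^*
\]
is completely positive, trace preserving, and unital. On periodic symbols it acts by
\begin{equation}\label{eq:T}
\fC_{h,D}\big(\op(\phi)\big)=\op(\fT_{h,D}\phi),\qquad \fT_{h,D}=\fU_he^{D\Delta},
\end{equation}
where $\fU_h$ is a unitary on $L^2(\T^d)$ described below. For $D>0$ the operator $\fT_{h,D}$ is trace class. We will compare its determinant with Ruelle's dynamical determinant
\begin{equation}\label{eq:ruelle}
Z_f(z)=\exp\Big(-\sum_{j\ge1}\frac{z^j}{j}\sum_{f^j(\xi)=\xi}\frac1{|\det(1-\mathrm df^j(\xi))|}\Big).
\end{equation}

\begin{remark}
For $d=2$, every smooth Anosov map preserving area and orientation has the above form after a shift of the origin. Indeed, it is the composition of a translation, a matrix $M$, and a Hamiltonian map \cite{CZ}, and the translation can be conjugated away because $1-M$ is invertible.
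\end{remark}

\subsection{The Model in Detail}

\paragraph{Conventions:} We write $\Hs^s$ for the Sobolev space on $\T^d$ with norm $\|\phi\|_s^2=\sum_k\langle k\rangle^{2s}|\hat\phi(k)|^2$. Inner products and unlabelled operator norms refer to $\Hs^0$, and inner products are antilinear in the first entry. Bounded and trace-class operators are denoted by $\mathcal B$ and $\mathcal B_1$. A function $q$ on $\R^d$ is identified with the multiplier $e_k\mapsto q(k)e_k$. We fix a smooth $\chi\colon\R^d\to[0,1]$ which equals $1$ for $|k|\le1$ and $0$ for $|k|\ge2$. Constants may always depend on $M$ and $H$. We put $\check M=(M^\top)^{-1}$.

\paragraph{Anosov maps:} We use two known results. First, by the theorem of Franks and Manning \cite{Franks,Manning}, $M$ has no eigenvalue of modulus one, and there is a homeomorphism $\Theta$ of $\R^d$ such that $\Theta-\mathrm{id}$ is bounded and $\Theta\circ F=M\Theta$.

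Second, $Z_f$ extends to an entire function whose zeros are the reciprocals of the Ruelle--Pollicott resonances of $f$, with multiplicities \cite{LT,BT}. Since $f$ is mixing, $1$ is a simple resonance and all others lie in the open unit disc \cite{BKL,GL}. We let $\theta_f\in[0,1)$ be the largest modulus of these other resonances, with $\theta_f=0$ if there are none.

\paragraph{The action on symbols:} The magnetic Moyal product is given by $e_k\star e_l=e^{-\frac{ih}2k\cdot Jl}e_{k+l}$. Hence the Liouville super operator $\fL_{h,t}\phi=-\frac ih(H_t\star\phi-\phi\star H_t)$ satisfies
\begin{equation}\label{eq:L}
\fL_{h,t}e_k=-\sum_{l\in\Z^d}\hat H_t(l)\,\frac2h\sin\Big(\frac h2\,l\cdot Jk\Big)e_{k+l}.
\end{equation}
This formula makes sense for all real $h$ and is even in $h$. For $h\ne0$ it defines an operator which is bounded on every $\Hs^s$ and skew-adjoint on $\Hs^0$. For $h=0$ it is $-J\nabla H_t\cdot\nabla$. Let $\fV_h$ be the time-one propagator of $\partial_t\phi=\fL_{h,t}\phi$, and set
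\[
\fM e_k=e_{\check Mk},\qquad\fU_h=\fM\fV_h .
\]
Then \eqref{eq:T} holds, because $U_Mw_kU_M^*=w_{\check Mk}$ and $\mathfrak N_D(w_k)=e^{-D|k|^2}w_k$. The unitary $\fU_h$ fixes the constants, and $\fU_0\phi=\phi\circ f^{-1}$. From now on $\fT_{h,D}=\fU_he^{D\Delta}$ is considered for all $(h,D)$ in
\[
\Par=[-1,1]\times[0,1].
\]

\begin{lemma}\label{lem:rough}
For $\phi\in C^\infty(\T^d)$ the map $\Par\ni(h,D)\mapsto\fT_{h,D}\phi\in C^\infty(\T^d)$ is smooth. For all $s\in\R$ and $\alpha\in\N_0^2$ we have $\|\partial_{h,D}^\alpha\fT_{h,D}\phi\|_s\le C_{s,\alpha}\|\phi\|_{s+2|\alpha|}$ on $\Par$.
\end{lemma}

\begin{proof}
The mean value theorem and Peetre's inequality give
\[
\big|\langle k+l\rangle^s\langle k\rangle^{-s}-1\big|\le C_s\langle k\rangle^{-1}\langle l\rangle^{|s|+2}.
\]
By \eqref{eq:L} and Schur's test, $\langle\cdot\rangle^s\fL_{h,t}\langle\cdot\rangle^{-s}-\fL_{h,t}$ is therefore uniformly bounded on $\Hs^0$. By Gr\"onwall's inequality the propagators are uniformly bounded on $\Hs^s$.

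Next, $\frac2h\sin(\frac h2y)=y\int_0^1\cos(\frac h2\tau y)\,\mathrm d\tau$. So $\partial_h^n\fL_{h,t}$ is uniformly bounded from $\Hs^{s+n+1}$ to $\Hs^s$, and $n+1\le2n$ for $n\geq1$. Repeated use of Duhamel's formula gives the assertion for the $h$-derivatives. Each $D$-derivative produces one factor $\Delta$.
\end{proof}

\paragraph{Pseudo-differential super operators:} Super operators acting on periodic symbols can be treated as Weyl operators on $\T^d$. For $0<\varepsilon\le1$ and a function $\Psi(\xi,\eta)$ on $\T^d\times\R^d$ with Fourier coefficients $\hat\Psi(l,\eta)$, put
\[
\Op_\varepsilon(\Psi)e_k=\sum_{l\in\Z^d}\hat\Psi\big(l,\varepsilon(k+\tfrac l2)\big)e_{k+l}.
\]
Let $S_0(\langle\eta\rangle^s)$ be the class of functions all of whose derivatives, including the zeroth, are $O(\langle\eta\rangle^s)$. We use two standard facts \cite[Chapter 4 and Section 5.3]{Zworski}, both uniform in $\varepsilon$ and on bounded sets of symbols. Symbols in $S_0(1)$ give bounded operators on $\Hs^0$. For $\Psi_1\in S_0(\langle\eta\rangle^s)$, $\Psi_2\in S_0(\langle\eta\rangle^{-s})$, and every $p$,
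\begin{equation}\label{eq:product}
\Op_\varepsilon(\Psi_1)\Op_\varepsilon(\Psi_2)=\sum_{n<p}\varepsilon^n\Op_\varepsilon\big(c_n(\Psi_1,\Psi_2)\big)+O(\varepsilon^p)
\end{equation}
in norm. Here the $c_n$ are bidifferential operators with constant coefficients, $c_0$ is the product, and $2ic_1$ is the Poisson bracket.

Put $\sigma=h/\varepsilon$. Since $l\cdot Jl=0$, formula \eqref{eq:L} says that
\begin{equation}\label{eq:supersymbol}
\fL_{h,t}=-\frac i\varepsilon\Op_\varepsilon(\Phi_{\sigma,t}),\qquad\Phi_{\sigma,t}=\frac{H_t(\xi_L)-H_t(\xi_R)}\sigma,
\end{equation}
where $\xi_L=\xi-\frac\sigma2J\eta$, $\xi_R=\xi+\frac\sigma2J\eta$, and $\Phi_{0,t}=J\nabla H_t\cdot\eta$. The symbols $\Phi_{\sigma,t}$, $0\le\sigma\le1$, are bounded in $S_0(\langle\eta\rangle)$, and the symbols $\Phi_{1,t}$ are bounded in $S_0(1)$.

Let $\kappa_\sigma$ be the time-one map of $\dot\xi=\partial_\eta\Phi_{\sigma,t}$, $\dot\eta=-\partial_\xi\Phi_{\sigma,t}$, followed by $(\xi,\eta)\mapsto(M\xi,\check M\eta)$. For $\sigma>0$ these equations say that $\xi_L$ and $\xi_R$ each solve $\dot\xi=J\nabla H_t(\xi)$. Since $J\check M=MJ$, it follows that $\kappa_\sigma$ is the map $(\xi_L,\xi_R)\mapsto(F\xi_L,F\xi_R)$. Hence the $\eta$-component of $\kappa_\sigma^n(\xi,\eta_0)$ has length
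\[
|\eta_n|=\sigma^{-1}|F^n\xi_L-F^n\xi_R|.
\]
Let $L\geq1$ be a Lipschitz constant for $F$ and $F^{-1}$, and let $T$ be the integer from Lemma \ref{lem:sep} in the appendix. Then
\begin{equation}\label{eq:nomax}
L^{-1}|\eta_0|\le|\eta_1|\le L|\eta_0|,\qquad\max\big\{|\eta_{-T_-}|,|\eta_{T_+}|\big\}\ge8|\eta_0|\quad\text{for all }T_\pm\ge T.
\end{equation}
By continuity \eqref{eq:nomax} holds also for $\sigma=0$. Letting $|\eta_0|\to\infty$ along a ray shows that it holds for the linear orbits $\eta_n=\check M^n\eta_0$ as well.

\section{Dyadic Decompositions}\label{sec:dyadic}

We first record Egorov's theorem with the uniformity that we need.

\begin{lemma}\label{lem:egorov}
Let $0<\varepsilon\le1$, $\sigma=h/\varepsilon\in[0,1]$, and $\lambda\ge1$, and assume that $\lambda=1$ or $\sigma=1$. Let $\Psi$ belong to a bounded subset of $S_0(1)$ and be supported in $|\eta|\le C_0\lambda$. For each $p$ there are symbols $\Psi_\pm$, in a bounded subset of $S_0(1)$ and supported in $\kappa_\sigma^{\pm1}(\supp\Psi)$, such that
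\[
\fU_h^{\pm1}\Op_\varepsilon(\Psi)\fU_h^{\mp1}=\Op_\varepsilon(\Psi_\pm)+O(\varepsilon^p).
\]
All bounds are independent of $h,\varepsilon,\lambda$.
\end{lemma}

\begin{proof}
Conjugation by $\fM$ acts on symbols exactly by the corresponding linear map, so it suffices to treat $\fV_h$. Along the flow of $\Phi_{\sigma,t}$ we have $|\dot\eta|\le C|\eta|$, so the transported support stays in a set $|\eta|\le C\lambda$. On this set all derivatives of $\Phi_{\sigma,t}$ are uniformly bounded, because $\lambda=1$ or $\sigma=1$. The same then holds for all derivatives of positive order of the flow.

Formula \eqref{eq:product} applies to products of $\Phi_{\sigma,t}$ with symbols supported in this set: take $s=0$ if $\sigma=1$, and $s=\pm1$ if $\lambda=1$. Solving transport equations order by order, we obtain $\Psi_t=\sum_{n<p}\varepsilon^n\Psi_{t,n}$ with a prescribed value at $t=0$ or at $t=1$, such that
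\[
\partial_t\Op_\varepsilon(\Psi_t)=[\fL_{h,t},\Op_\varepsilon(\Psi_t)]+O(\varepsilon^p).
\]
The source term for $\Psi_{t,n}$ is a differential operator applied to the preceding terms. Hence every term is uniformly bounded in $S_0(1)$ and supported in the transported support. Duhamel's formula and unitarity finish the proof.
\end{proof}

The next lemma is the operator version of \eqref{eq:nomax}. Its error is small in the frequency, uniformly in $h$.

\begin{lemma}\label{lem:peak}
Let $T_\pm\ge T$ and $b\in\N$. Let $q_n$, $-T_-\le n\le T_+$, be smooth functions on $\R^d$ with
\begin{equation}\label{eq:mikhlin}
|\partial^\alpha q_n(k)|\le c_\alpha|k|^{-|\alpha|},\qquad\alpha\in\N_0^d.
\end{equation}
Suppose that $q_0$ is supported in $2^{b-1}\le|k|\le2^{b+1}$, and that $q_{-T_-}$ and $q_{T_+}$ are supported in $|k|\le2^{b+1}$. Then for every $p$ and all $|h|\le1$,
\[
\big\|q_{T_+}\fU_h\cdots\fU_hq_1\fU_h\,q_0\,\fU_hq_{-1}\fU_h\cdots\fU_hq_{-T_-}\big\|\le C2^{-pb},
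\]
where $C$ depends only on $p$, $T_\pm$, and the $c_\alpha$.
\end{lemma}

\begin{proof}
By evenness we may assume $h\ge0$.

\paragraph{The case $h\le2^{-b/2}$.} Put $\varepsilon=\max\{h,2^{-b}\}$, $\sigma=h/\varepsilon$, and $\lambda=2^b\varepsilon$. Then $\lambda=1$ or $\sigma=1$, and $\varepsilon\le2^{-b/2}$. Up to unitary factors on the left and right, the product equals
\[
\tilde q_{T_+}\cdots\tilde q_1\,q_0\,\tilde q_{-1}\cdots\tilde q_{-T_-},\qquad\tilde q_n=\fU_h^{-n}q_n\fU_h^n.
\]
Call a symbol admissible if it is uniformly bounded in $S_0(1)$ and supported in a shell $C^{-1}\lambda\le|\eta|\le C\lambda$. By \eqref{eq:mikhlin}, all derivatives of $q_n(\eta/\varepsilon)$ are uniformly bounded on such shells.

Let $\Psi$ be admissible. By \eqref{eq:product}, we may multiply $\Op_\varepsilon(\Psi)$ on either side by a smooth cutoff in $\eta$ to a slightly larger shell, at the cost of $O(\varepsilon^{2p})$. The product of this cutoff with $q_n(\eta/\varepsilon)$ is admissible. So, modulo $O(\varepsilon^{2p})$, both $q_n\Op_\varepsilon(\Psi)$ and $\Op_\varepsilon(\Psi)q_n$ have admissible symbols supported in $\supp\Psi\cap\{\eta/\varepsilon\in\supp q_n\}$. Combining this with Lemma \ref{lem:egorov}, we see that $\tilde q_n\Op_\varepsilon(\Psi)$ and $\Op_\varepsilon(\Psi)\tilde q_n$ have, modulo $O(\varepsilon^{2p})$, admissible symbols supported in
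\[
\supp\Psi\cap\{\eta_n/\varepsilon\in\supp q_n\}.
\]

Start from $\Psi=q_0(\eta/\varepsilon)$ and multiply by the $\tilde q_n$ one at a time. On the support of the final symbol we have $|\eta_0|\ge\lambda/2$ and $|\eta_{-T_-}|,|\eta_{T_+}|\le2\lambda$. By \eqref{eq:nomax} this set is empty. Hence the product is $O(\varepsilon^{2p})=O(2^{-pb})$.

\paragraph{The case $h>2^{-b/2}$.} Replacing $H_t$ by $H_t(\cdot+v)$ multiplies $\langle e_l,\fV_he_k\rangle$ by $e^{iv\cdot(l-k)}$. All $v$-derivatives of the generator have norm $O(h^{-1})$. By Duhamel's formula the $v$-derivatives of order $n$ of the propagator have norm $O(h^{-n})$, and so
\[
|\langle e_l,\fV_he_k\rangle|\le C_n\langle h(l-k)\rangle^{-n},\qquad n\in\N.
\]
Let $\fV_h'$ be obtained from $\fV_h$ by deleting the matrix elements with $|l-k|>2^{3b/4}$. For these elements $h|l-k|\ge|l-k|^{1/3}$, so Schur's test gives $\|\fV_h-\fV_h'\|\le C2^{-pb}$.

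We may therefore replace each $\fU_h$ by $\fM\fV_h'$. If the new product is not zero, there are $k_n\in\supp q_n$ with $k_n=\check M^nk_0+O(2^{3b/4})$. The linear case of \eqref{eq:nomax} then gives $2^{b+1}\ge8\cdot2^{b-1}-C2^{3b/4}$. This is impossible for large $b$, and for bounded $b$ the lemma is trivial.
\end{proof}

\subsection{Matrix Representation of Long Products}

Choose smooth functions $\psi_a\colon\R^d\to[0,1]$, $a\in\N_0$, with $\sum_a\psi_a^2=1$. We take $\psi_0$ supported in $|k|\le2$, and $\psi_a=\psi(2^{-a}\cdot)$ for $a\ge1$ with $\psi$ supported in $\frac12\le|k|\le2$. The multiplier $\psi_a$ has rank at most $C2^{da}$. As a super operator, it selects the part of an integral kernel where $|x_L-x_R|$ is of size $2^a$.

Expanding a long product in these blocks gives a sum over sequences $\mathbf a=(a_0,\dots,a_u)\in\N_0^{u+1}$. We call $n\in\{1,\dots,u-1\}$ a \emph{peak} if $a_n\ge\max\{a_{n-1},a_{n+1}\}$. Given $m,b_0\in\N$, define
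\[
W(\mathbf a)=2^{-m(a_0+a_u)}\prod_{n\text{ peak}}2^{-ma_n}
\]
if $a_n\ge b_0$ at all peaks, and $W(\mathbf a)=0$ otherwise.

\begin{lemma}\label{lem:count}
If $y\ge1$, $2^m\ge2(1+y)^2$, and $2^{b_0}\ge4y$, then
\[
\sum_{u\ge1}y^u\sum_{\mathbf a\in\N_0^{u+1}}W(\mathbf a)\le8y.
\]
\end{lemma}

\begin{proof}
Mark the indices $0$, $u$, and all peaks. At an unmarked index $n$, the inequality $a_n\ge a_{n-1}$ forces $a_{n+1}>a_n$. So the part of $\mathbf a$ between two consecutive marked indices, with values $a$ and $a'$, is a strictly decreasing run starting at $a$ followed by a strictly increasing run ending at $a'$.

Such a part is determined by a subset of $\{0,\dots,a-1\}$ and a subset of $\{0,\dots,a'-1\}$. Its number of steps is one plus the sum of their cardinalities. The sum of $y^{\text{number of steps}}$ over these parts is thus at most $y(1+y)^{a+a'}$.

Now sum over the marked values. Each endpoint contributes at most $\sum_{a\ge0}2^{-a}=2$, and each peak at most $\sum_{a\ge b_0}2^{-a}=2^{1-b_0}$. The sequences with $P$ peaks therefore contribute at most $4y^{P+1}2^{(1-b_0)P}\le4y2^{-P}$.
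\end{proof}

For $R\ge1$ we separate the low frequencies by writing
\begin{equation}\label{eq:split}
\fT_{h,D}=\fS+\fK,\qquad\fS=\fU_hq,\qquad q(k)=e^{-D|k|^2}\big(1-\chi(k/R)\big).
\end{equation}
Then $\fK$ has finite rank, $\|\fS\|\le1$, and $q$ satisfies \eqref{eq:mikhlin} uniformly in $D$ and $R$. Put
\[
t_{j,a}(h,D)=\tr(\psi_a\fS^j\psi_a).
\]
The next theorem says that the high-frequency part decays at any prescribed exponential rate.

\begin{theorem}\label{thm:key}
For all $\rho\ge1$ and $r\in\N_0$ there are $m,R,C$ such that, for all $j\ge1$,
\[
\|\fS^j\|_{C^r(\Par;\,\mathcal B(\Hs^m,\Hs^{-m}))}\le C\rho^{-j},\qquad\sum_{a\ge0}\|t_{j,a}\|_{C^r(\Par)}\le C\rho^{-j}.
\]
\end{theorem}

\begin{proof}
We first show that for all $\rho_1\ge1$ and $p\in\N$ there are $m\ge d+p$, $R$, and $C$ such that, uniformly on $\Par$,
\begin{equation}\label{eq:sup}
\|\fS^j\|_{\mathcal B(\Hs^m,\Hs^{-m})}\le C\rho_1^{-j},\qquad|t_{j,a}|\le C\rho_1^{-j}2^{-pa}.
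\end{equation}

\paragraph{Choice of constants.} Put $y=\rho_1^{2T}$ and choose $m\ge d+p$ with $2^m\ge2(1+y)^2$. For $T\le T_\pm<2T$, $b\geq1$, and $a,c\le b$, Lemma \ref{lem:peak} bounds the norm of $\psi_c\fS^{T_+}\psi_b^2\fS^{T_-}\psi_a$ by $C_m2^{-(12m+1)b}$, where $C_m$ does not depend on $R$. Take $R=2^{b_0}\ge\max\{C_m,4y\}$. Since $q\psi_b=0$ for $b<b_0$, we obtain for $a,c\le b$
\begin{equation}\label{eq:pair}
\big\|\psi_c\fS^{T_+}\psi_b^2\fS^{T_-}\psi_a\big\|\le
\begin{cases}2^{-12mb},&b\ge b_0,\\0,&b<b_0.\end{cases}
\end{equation}

\paragraph{Short products.} Let $j<2T$. The first bound in \eqref{eq:sup} is trivial, and so is the second for $a=0$. For $a\ge1$ put $X=\psi_a\fS^j\psi_a$. Lemma \ref{lem:peak} applies to $X^{2T}$ with $T_\pm=jT$ and gives $\|X^{2T}\|\le C2^{-2T(p+d)a}$. So every eigenvalue of $X$ is $O(2^{-(p+d)a})$. Since $X$ has rank at most $C2^{da}$, the second bound follows.

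\paragraph{Norms of long products.} For $j\ge2T$ write $j=T_1+\dots+T_u$ with $u\ge2$ and $T\le T_n<2T$. Define the matrix elements $\mathbb M^n_{b,a}=\psi_b\fS^{T_n}\psi_a$. Inserting $\sum_a\psi_a^2=1$, which converges strongly, gives
\[
\fS^j=\sum_{\mathbf a\in\N_0^{u+1}}\psi_{a_u}\mathbb M(\mathbf a)\psi_{a_0},\qquad\mathbb M(\mathbf a)=\mathbb M^u_{a_u,a_{u-1}}\cdots\mathbb M^1_{a_1,a_0}.
\]
Every factor has norm at most one. At a peak $n$, the pair $\mathbb M^{n+1}_{a_{n+1},a_n}\mathbb M^n_{a_n,a_{n-1}}$ obeys \eqref{eq:pair}. The pairs belonging to even peaks are disjoint, and so are those belonging to odd peaks. Taking the geometric mean of the two resulting bounds, we get
\[
\|\mathbb M(\mathbf a)\|\le\prod_{n\text{ peak}}2^{-6ma_n}.
\]
Moreover, $\mathbb M(\mathbf a)=0$ if some peak has $a_n<b_0$. The multiplier $\psi_a$ has norm at most $C2^{-ma}$ from $\Hs^m$ to $\Hs^0$ and from $\Hs^0$ to $\Hs^{-m}$. By Lemma \ref{lem:count},
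\[
\|\fS^j\|_{\mathcal B(\Hs^m,\Hs^{-m})}\le C\sum_{\mathbf a}W(\mathbf a)\le Cy^{-u}\le C\rho_1^{-j}.
\]

\paragraph{Traces of long products.} We have $t_{j,a}=\sum\tr\,\mathbb M(\mathbf a)$, where the sum runs over sequences with $a_0=a_u=a$. Read the indices modulo $u$, so that $0$ may also be a peak. Colour $\Z/u\Z$ with at most three colours so that neighbours have different colours.

The pairs belonging to peaks of one colour are disjoint. If $0$ has this colour, we move the leftmost factor of $\mathbb M(\mathbf a)$ to the right end, which does not change the trace. Then none of these pairs is split. In either order the product has rank at most $C2^{da}$. The geometric mean over the three colours gives
\[
|\tr\,\mathbb M(\mathbf a)|\le C2^{da}\prod_{n\text{ cyclic peak}}2^{-4ma_n},
\]
and again the trace vanishes if some peak has $a_n<b_0$. An index at which $a_n$ is maximal is a cyclic peak with $a_n\geq a$. Therefore $|\tr\,\mathbb M(\mathbf a)|\le C2^{(d-m)a}W(\mathbf a)$. Lemma \ref{lem:count} and $m\geq d+p$ complete the proof of \eqref{eq:sup}.

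\paragraph{Derivatives.} Put $n=2r+2$. By Lemma \ref{lem:rough} and the Leibniz rule there is $\Gamma\geq1$, \emph{independent of $R$}, such that
\[
\|\partial^\alpha_{h,D}\fS^j\phi\|_0\le\Gamma^j\|\phi\|_{2n},\qquad|\alpha|\le n,\ j\geq1.
\]
In particular $\|t_{j,a}\|_{C^n(\Par)}\le C\Gamma^j2^{(d+2n)a}$. Apply \eqref{eq:sup} with $\rho_1=\rho^2\Gamma$ and $p=d+2n+2$, so that $m\ge2n$. The interpolation inequality
\[
\|v\|_{C^{r+1}(\Par)}\le C\|v\|_{C^0(\Par)}^{1/2}\|v\|_{C^n(\Par)}^{1/2}
\]
then yields
\[
\|t_{j,a}\|_{C^{r+1}(\Par)}\le C\rho^{-j}2^{-a},\qquad\big\|\langle\varphi,\fS^j\phi\rangle\big\|_{C^{r+1}(\Par)}\le C\rho^{-j}\|\varphi\|_m\|\phi\|_m
\]
for smooth $\varphi,\phi$. By Taylor's formula, the second estimate implies that $\fS^j$ is $C^r$ in operator norm, with the stated bound.
\end{proof}

\section{Quantum Resonances}\label{sec:res}

At $D=0$ the super operator $\fT_{h,D}$ is unitary on an infinite-dimensional space, so it has no Fredholm determinant. Our first main result shows that the determinant nevertheless extends there.

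\begin{theorem}\label{thm:det}
For $D>0$ let $Z(z;h,D)=\det(1-z\fT_{h,D})$.
\begin{enumerate}[label={\rm(\roman*)}]
\item $Z$ extends uniquely to a $C^\infty$ function on $\C\times\Par$. It is entire in $z$ and even in $h$.
\item $Z(z;0,0)=Z_f(z)$. In particular $Z(z;h,D)=Z_f(z)+O(h^2+D)$, locally uniformly in $z\in\C$.
\item For all $\rho\geq1$ and $r\in\N_0$ there is $m$ such that $Z(z;h,D)(1-z\fT_{h,D})^{-1}$ extends from $|z|<1$ to a $C^r$ map
\[
\{|z|<\rho\}\times\Par\longrightarrow\mathcal B(\Hs^m,\Hs^{-m})
\]
which is holomorphic in $z$. The poles of the resulting meromorphic continuation of $(1-z\fT_{h,D})^{-1}$ are exactly the zeros of $Z(\,\cdot\,;h,D)$ in this disc.
\end{enumerate}
\end{theorem}

We use the following facts from \cite[Chapters 3 and 5]{Simon}. The maps $X\mapsto\det(1-X)$ and $X\mapsto\det(1-X)(1-X)^{-1}$ are entire on $\mathcal B_1$, and
\begin{equation}\label{eq:lipschitz}
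|\det(1-X)-\det(1-Y)|\le\|X-Y\|_{\mathcal B_1}\exp\big(1+\|X\|_{\mathcal B_1}+\|Y\|_{\mathcal B_1}\big).
\end{equation}

\begin{proof}[Proof of {\rm(i)} and {\rm(iii)}]
Fix $\rho,r$ and take $m,R$ from Theorem \ref{thm:key}. For $|z|<\rho$ define
\[
\fR(z)=\sum_{j\ge0}z^j\fS^j\in\mathcal B(\Hs^m,\Hs^{-m}),\qquad E(z)=\exp\Big(-\sum_{j\ge1}\frac{z^j}j\sum_{a\ge0}t_{j,a}\Big).
\]
Both are $C^r$ in $(z,h,D)$ and holomorphic in $z$, and $E$ has no zeros. By Lemma \ref{lem:rough}, the finite sum $\fK=\sum_k\chi(k/R)\langle e_k,\cdot\,\rangle\fT_{h,D}e_k$ is a smooth function on $\Par$ with values in $\mathcal B_1(\Hs^{-m},\Hs^m)$.

For $|z|<1$ we have $1-z\fT_{h,D}=(1-z\fK\fR(z))(1-z\fS)$ on $\Hs^0$. If also $D>0$, then $\fS$ is trace class and $E(z)=\det(1-z\fS)$. Hence
\begin{equation}\label{eq:factor}
Z(z;h,D)=E(z)\det\big(1-z\fK\fR(z)\big).
\end{equation}
The last determinant is the same on $\Hs^0$ and on $\Hs^m$, by the identity $\det(1-XY)=\det(1-YX)$ with $Y$ the inclusion. Computed on $\Hs^m$, the right side of \eqref{eq:factor} is $C^r$ on $\{|z|<\rho\}\times\Par$ and holomorphic in $z$. By analytic continuation it equals $Z$ whenever $D>0$.

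A continuous extension to $D=0$ is unique, so it does not depend on our choices. Since $\rho$ and $r$ were arbitrary and $\fT_{h,D}$ is even in $h$, this proves (i).

For $|z|<1$ and all $(h,D)\in\Par$ we also have
\begin{align}
(1-z\fT_{h,D})^{-1}&=\fR(z)\big(1-z\fK\fR(z)\big)^{-1},\label{eq:resolvent}\\
\big(1-z\fK\fR(z)\big)^{-1}&=1+z\fK(1-z\fT_{h,D})^{-1}.\nonumber
\end{align}
The first identity and \eqref{eq:factor} give the continuation in (iii). Both identities persist for $|z|<\rho$, so the two inverses have the same poles. These are the points where $1-z\fK\fR(z)$ is not invertible, that is, the zeros of $Z$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Let $G_D$ be the heat kernel of $\T^d$. Then
\[
\tr\,\fT_{0,D}^j=\int_{(\T^d)^j}\prod_{n\in\Z/j\Z}G_D\big(f^{-1}(\xi_{n+1})-\xi_n\big)\,\mathrm d\xi_1\cdots\mathrm d\xi_j.
\]
The zeros of the map $(\xi_n)_n\mapsto(f^{-1}(\xi_{n+1})-\xi_n)_n$ correspond to the fixed points of $f^j$. Since $\det\mathrm df=1$, its Jacobian at such a zero has modulus $|\det(1-\mathrm df^j)|\neq0$. As $G_D$ is an approximate identity, the trace converges for $D\to0$ to the inner sum in \eqref{eq:ruelle}. Thus $\log Z(z;0,0)$ and $\log Z_f(z)$ have the same Taylor series at $z=0$. The error estimate follows from (i).
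\end{proof}

\begin{definition}
The quantum Ruelle--Pollicott resonances at field strength $h$ are the reciprocals of the zeros of $Z(\,\cdot\,;h,0)$, counted with multiplicity.
\end{definition}

\begin{remark}
These numbers have the three expected properties.
\begin{itemize}
\item They are the decay rates of the closed system. By (iii) and the residue theorem, for smooth $\varphi,\phi$ and any $\theta>0$ there are polynomials $P_\mu$ such that
\[
\langle\varphi,\fU_h^j\phi\rangle=\sum_{|\mu|\ge\theta}P_\mu(j)\mu^j+O(\theta^j),
\]
where the sum runs over finitely many quantum resonances $\mu$.
\item They are the nonzero limits of the eigenvalues of $\fT_{h,D}$ as $D\to0$, with multiplicities, by (i) and Hurwitz's theorem.
\item They converge to the classical resonances as $h\to0$, by (ii). A simple classical resonance $\mu$ continues to a smooth function $\mu(h,D)=\mu+O(h^2+D)$.
\end{itemize}
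Explicit area-preserving Anosov maps with infinitely many classical resonances are given in \cite{SBJ}.
\end{remark}

\section{Exponential Mixing}\label{sec:mix}

The errors in Egorov's theorem grow exponentially with time, which limits it to times of order $\log(1/h)$. For the correlation functions
\[
\mathcal C_j(h,D)=\langle\varphi,\fT_{h,D}^j\phi\rangle-\langle\varphi,1\rangle\langle1,\phi\rangle
\]
we now show that the errors decay exponentially. The case $D=0$ is included.

\begin{theorem}\label{thm:mix}
Let $\theta_f<\theta<1$. There is $\delta>0$ such that the following holds for $|h|\le\delta$ and $0\le D\le\delta$.
\begin{enumerate}[label={\rm(\roman*)}]
\item For each $\alpha\in\N_0^2$ there are $m,C$ such that
\[
|\partial_{h,D}^\alpha\mathcal C_j(h,D)|\le C\theta^j\|\varphi\|_m\|\phi\|_m\qquad\text{for all }j\ge0.
\]
Hence the Taylor expansion at $h=D=0$ holds to every order uniformly in time. In particular, for suitable $m$ and $C$,
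\[
\big|\langle\varphi,\fT_{h,D}^j\phi\rangle-\langle\varphi,\phi\circ f^{-j}\rangle\big|\le C(h^2+D)\,\theta^j\|\varphi\|_m\|\phi\|_m.
\]
\item If $h>0$, then for every density matrix $S$ on $L^2(\R^d)$ and every $\varphi\in C^\infty(\T^d)$,
\[
\tr\big(\op(\varphi)\,\fC_{h,D}^j(S)\big)\longrightarrow\hat\varphi(0)\qquad\text{as }j\to\infty.
\]
The error is $O(\theta^j)$ if $S$ has a Schwartz kernel.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of {\rm(i)}]
Use the construction of Section \ref{sec:res} with $\rho>1/\theta$ and $r=|\alpha|$. The constants and the functions of mean zero reduce $\fS$ and $\fK$, and on the constants $1-z\fK\fR(z)$ equals $1-z$. By \eqref{eq:factor}, the restriction of $1-z\fK\fR(z)$ to functions of mean zero is therefore invertible exactly when $Z(z;h,D)/(1-z)\neq0$.

At $h=D=0$ this quotient has no zero in $|z|\le1/\theta$. By continuity the same is true for $|h|,D\le\delta$, where $\delta$ does not depend on $\alpha$. By \eqref{eq:resolvent}, the function
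\[
\sum_{j\ge0}z^j\mathcal C_j=\big\langle\varphi,(1-z\fT_{h,D})^{-1}(\phi-\hat\phi(0))\big\rangle
\]
is then holomorphic near this closed disc, and its derivative $\partial^\alpha_{h,D}$ is bounded there by $C\|\varphi\|_m\|\phi\|_m$. Cauchy's estimates give the first bound. The second follows since $\mathcal C_j$ is even in $h$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
We may take $\varphi$ real. Suppose first that $S$ has a Schwartz kernel. Then the numbers $\tr(w_k^*S)$ decay rapidly, so they are the Fourier coefficients of a smooth function $\phi$ with $\hat\phi(0)=1$. The dual of $\fC_{h,D}$ acts on periodic symbols by $e^{D\Delta}\fU_h^{-1}=\fT_{h,D}^*$. Hence the trace in (ii) equals $\langle\varphi,\fT_{h,D}^j\phi\rangle$, and (i) applies. Such $S$ are dense among the density matrices, and $\fC_{h,D}$ is a contraction in trace norm. This gives the general case.
\end{proof}

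\section{Noisy Quantum Maps}\label{sec:finite}

We turn to the finite-dimensional channels studied in \cite{GSS,Non,FNW}. Let $h=2\pi/N$ with an integer $N\ge7$, and let $\Lambda_N=\Z^d\cap(-N/2,N/2]^d$.

We recall the standard construction \cite{BDB,FNW}. Every irreducible $*$-representation $\pi$ of $(C^\infty(\T^d),\star)$ has dimension $N^{d/2}$. The unitaries $\pi(e_k)$, $k\in\Lambda_N$, form an orthonormal basis for the normalized Hilbert--Schmidt product, and $\pi(e_{k+Nl})$ is a unimodular multiple of $\pi(e_k)$. These representations are classified by the scalars $\pi(e_{Nl})$, which range over a $d$-torus. Composition with $\fM$ acts affinely on this torus, and there is a fixed point because $1$ is not an eigenvalue of $M$.

Let $\pi_N$ be any representation fixed in this sense. Since $\fV_h$ is implemented by the propagator of $\pi_N(H_t)/h$, there is a unitary matrix $U_N$, the \emph{quantum map}, with
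\[
U_N\pi_N(\phi)U_N^*=\pi_N(\fU_h\phi).
\]
For $D>0$ the noise consists of Gaussian random translations, and the channel has the Kraus form
\[
\fC^N_D(S)=\sum_{l\in\Z^d}\gamma_l\,U_N\pi_N(e_l)\,S\,\pi_N(e_l)^*U_N^*,\qquad \gamma_l=\frac{e^{-h^2|l|^2/4D}}{\sum_{l'}e^{-h^2|l'|^2/4D}}.
\]
By Poisson summation,
\begin{equation}\label{eq:finite}
\fC^N_D\big(\pi_N(e_k)\big)=\nu(k)\,\pi_N(\fU_he_k),\qquad\nu(k)=\frac{\sum_le^{-D|k+Nl|^2}}{\sum_le^{-DN^2|l|^2}}\le1.
\end{equation}
We have
\begin{equation}\label{eq:nu}
\begin{aligned}
\nu(k)&\ge e^{-D|k|^2}&&\text{for all }k\in\Z^d,\\
\nu(k)&\le e^{-D|k|^2}+Ce^{-DN^2/4}&&\text{for }k\in\Lambda_N\text{ and }DN^2\ge1.
\end{aligned}
\end{equation}
The first bound follows by pairing $l$ with $-l$, and the second from $|k+Nl|\ge N|l|/2$.

\subsection{Convergence of the Spectrum}

On the torus, a left and a right orbit which have separated may meet again. The noise must suppress such returns, and so a lower bound on $D$ appears.

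\begin{theorem}\label{thm:finite}
The channels $\fC^N_D$ have the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item For all $\rho\ge1$ and $p\ge2$ there are $K,C$ such that, if $KN^{-2}\log N\le D\le1$ and $|z|\le\rho$, then
\[
\big|\det(1-z\fC^N_D)-Z(z;h,D)\big|\le CN^{-p},\qquad\big|\det(1-z\fC^N_D)-Z_f(z)\big|\le CD.
\]
\item Suppose that $D_N\to0$ and $D_NN^2/\log N\to\infty$. Then the eigenvalues of $\fC^N_{D_N}$ converge to the Ruelle--Pollicott resonances of $f$. More precisely, let $O$ be a bounded open set with $0\notin\overline O$ and no resonance on its boundary. For large $N$ it contains as many eigenvalues as resonances, counted with algebraic multiplicity.
\item For $\theta_f<\theta<1$ there are $K,C,D_0>0$ such that the following holds for $KN^{-2}\log N\le D\le D_0$. The eigenvalue $1$ of $\fC^N_D$ is simple, all other eigenvalues have modulus less than $\theta$, and for all $j\ge1$,
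\[
\Big|\tr\big((\fC^N_D)^j\big)-\sum_{f^j(\xi)=\xi}\frac1{|\det(1-\mathrm df^j(\xi))|}\Big|\le CD\,\theta^j.
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of {\rm(i)}]
We take $K\geq1$, so that $DN^2\ge1$. Choose $m,R$ from Theorem \ref{thm:key} for the radius $2\rho$ and $r=0$.

Let $\Pi$ be the orthogonal projection onto the span of the $e_k$, $k\in\Lambda_N$. Through $\pi_N$ we regard $\fC^N_D$ as an operator on the range of $\Pi$, and we extend it by zero. This does not change the determinant. We will show that $\fE=\fC^N_D-\fT_{h,D}$ satisfies, for some $c>0$,
\begin{equation}\label{eq:E}
\|\fE\|_{\mathcal B_1(\Hs^{-m},\Hs^m)}\le\sum_{k\in\Z^d}\langle k\rangle^m\|\fE e_k\|_m\le CN^{-p}+CN^{2m+d}e^{-cDN^2}.
\end{equation}
For smooth $\phi$ let $\mathfrak F\phi$ be the element of the range of $\Pi$ with $\pi_N(\mathfrak F\phi)=\pi_N(\phi)$. The map $\mathfrak F$ fixes $e_k$ for $k\in\Lambda_N$, and it sends every other $e_k$ to a unimodular multiple of one of these. Hence
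\begin{equation}\label{eq:fold}
\|\mathfrak F\phi-\phi\|_m\le CN^m\|(1-\Pi)\phi\|_{m+d}.
\end{equation}
By \eqref{eq:finite},
\[
\fE e_k=1_{\Lambda_N}(k)\,\nu(k)\,\mathfrak F\fU_he_k-e^{-D|k|^2}\fU_he_k.
\]

First let $|k|\le N/(4\pi L)$. Apply Lemma \ref{lem:egorov} with $\varepsilon=h$ and $\Psi(\eta)=\chi(2L\eta)$. Then $\Op_h(\Psi)e_k=e_k$, and $\Psi_+$ is supported in $|\eta|\le1$ by \eqref{eq:nomax}. We also have $1-\Pi=(1-\Pi)\Op_h(1-\chi)$, since $|hl|\ge\pi$ for $l\notin\Lambda_N$. So \eqref{eq:product} gives $\|(1-\Pi)\fU_he_k\|_0=O(N^{-n})$ for every $n$.

Interpolation with the bounds $\|\fU_he_k\|_s\le C_sN^s$ from Lemma \ref{lem:rough} gives the same decay in $\Hs^{m+d}$. By \eqref{eq:fold} and \eqref{eq:nu},
\[
\|\fE e_k\|_m\le C_nN^{-n}+CN^me^{-DN^2/4}.
\]

Next let $|k|>N/(4\pi L)$. We have $\|\mathfrak F\fU_he_k\|_0=1$, because $\pi_N(\fU_he_k)$ is unitary. So \eqref{eq:nu} and Lemma \ref{lem:rough} give
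\[
\|\fE e_k\|_m\le C1_{\Lambda_N}(k)N^me^{-cDN^2}+C|k|^me^{-D|k|^2/2}e^{-cDN^2}.
\]
Summing over $k$ and using $D\ge N^{-2}$ proves \eqref{eq:E}. For $K$ large, the right side of \eqref{eq:E} is $O(N^{-p})$.

Since $\fC^N_D=\fS+(\fK+\fE)$, the argument leading to \eqref{eq:factor} gives
\[
\det(1-z\fC^N_D)=E(z)\det\big(1-z(\fK+\fE)\fR(z)\big),\qquad|z|<2\rho.
\]
For $|z|\le\rho$ the quantities $E(z)$, $\fR(z)$, and $\fK$ are bounded uniformly on $\Par$. The first estimate in (i) now follows from \eqref{eq:factor} and \eqref{eq:lipschitz}. The second follows from Theorem \ref{thm:det} (ii), because $N^{-2}\le D$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)} and {\rm(iii)}]
Under the assumptions of (ii), part (i) shows that $\det(1-z\fC^N_{D_N})\to Z_f(z)$ locally uniformly on $\C$. Hurwitz's theorem gives (ii).

For (iii), choose $\theta_f<\theta'<\theta$ and apply (i) with $\rho=1/\theta'$. The only zero of $Z_f$ in $|z|\le\rho$ is the simple zero at $1$. The determinant also vanishes at $1$, because the channel is unital. So $\det(1-z\fC^N_D)/Z_f(z)$ is holomorphic on this disc, and by the maximum principle it equals $1+O(D)$ there.

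For small $D$ the quotient has no zeros, which proves the claims about the eigenvalues. Its logarithm is $O(D)$, and its $j$-th Taylor coefficient is $-1/j$ times the difference in (iii). By Cauchy's estimates the modulus of this difference is at most $CDj(\theta')^j\le C'D\theta^j$.
\end{proof}

\begin{remark}
Without noise, the trace in (iii) is the spectral form factor $|\tr\,U_N^j|^2$. Its semiclassical expression is a sum over pairs of periodic points. Part (iii) shows that, with noise above the threshold, the diagonal terms alone give the trace at all times, up to the stated error. Trace formulas of this kind were derived formally in \cite{Braun}.
\end{remark}

\subsection{Optimality of the Threshold}

The second part of the next result uses the description of the spectrum of a noisy linear map by orbits modulo $N$, which is taken from \cite{Non}.

\begin{proposition}\label{prop:sharp}
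Let $D>0$.
\begin{enumerate}[label={\rm(\roman*)}]
\item For every $f$ and $N$, at least half of the $N^d$ eigenvalues of $\fC^N_D$ have modulus at least $e^{-dDN^2/2}$.
\item Let $H=0$, so that $Z_f(z)=1-z$. There are $C>0$ and a sequence $N_j\to\infty$, both independent of $D$, such that for $N=N_j$ the restriction of $\fC^N_D$ to traceless matrices has spectral radius at least $\exp(-CDN^2/\log N)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of {\rm(i)}]
By \eqref{eq:finite} and \eqref{eq:nu}, $|\det\fC^N_D|=\prod_{k\in\Lambda_N}\nu(k)\ge(e^{-dDN^2/4})^{N^d}$. All eigenvalues have modulus at most one, and the claim follows.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Fix $v\in\Z^d\setminus\{0\}$ and put
\[
N=N_j=|\det(\check M^j-1)|,\qquad y=(\check M^j-1)^{-1}v,\qquad k=Ny\in\Z^d.
\]
Then $N_j\to\infty$ and $\log N_j\le Cj$. Split $v=v_s+v_u$ along the stable and unstable subspaces of $\check M$. For $0\le n\le j$,
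\[
\check M^ny=\check M^{n-j}(1-\check M^{-j})^{-1}v_u-\check M^n(1-\check M^j)^{-1}v_s.
\]
Hence $|\check M^ny|\le C(\vartheta^{j-n}+\vartheta^n)$ for some $\vartheta<1$.

For large $j$ the nonzero vector $\check M^{\lfloor j/2\rfloor}y$ has length less than one. So $y\notin\Z^d$, and $\pi_N(e_k)$ is traceless. Since $\check M^jk=k+Nv$, this matrix is an eigenvector of $(\fC^N_D)^j$. By \eqref{eq:nu} the eigenvalue has modulus
\[
\prod_{n=0}^{j-1}\nu(\check M^nk)\ge\exp\Big(-DN^2\sum_{n=0}^{j-1}|\check M^ny|^2\Big)\ge e^{-CDN^2}.
\]
Taking the $j$-th root finishes the proof.
\end{proof}

\begin{remark}
By (ii), Theorem \ref{thm:finite} (ii) becomes false for $D_N=KN^{-2}\log N$, however large the constant $K$ is. If $D_N=o(N^{-2}\log N)$, even the spectral gap can close. By (i), convergence fails for \emph{every} Anosov map when $D_NN^2$ stays bounded. We do not decide what happens for an individual nonlinear map in the remaining window $N^{-2}\ll D\lesssim N^{-2}\log N$.
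\end{remark}

\appendix

\section{Separation of Orbits}

We prove the geometric fact behind \eqref{eq:nomax}. It is a version, for pairs of points at any distance, of Ma\~n\'e's quasi-Anosov property of tangent vectors \cite{Mane}.

\begin{lemma}\label{lem:sep}
There is $T\in\N$ such that for all integers $T_\pm\ge T$ and all $X,Y\in\R^d$,
\[
\max\big\{|F^{-T_-}X-F^{-T_-}Y|,\ |F^{T_+}X-F^{T_+}Y|\big\}\ge8|X-Y|.
\]
\end{lemma}

\begin{proof}
Let $X\neq Y$ and $r_n=|F^nX-F^nY|$. We first find $T_0$, independent of $X$ and $Y$, such that
\begin{equation}\label{eq:double}
\max_{|n|\le T_0}r_n\ge2r_0.
\end{equation}

By the Anosov property there is $n$ with $\max_\pm|\mathrm dF^{\pm n}(X)v|\ge3|v|$ for all $X$ and $v$. The derivatives are uniformly continuous, so this gives \eqref{eq:double} for small $r_0$. Likewise there is $n$ with $\max_\pm|M^{\pm n}v|\ge3|v|$. Since $F^{\pm n}-M^{\pm n}$ is bounded, this gives \eqref{eq:double} for large $r_0$.

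The remaining pairs lie in a set which avoids the diagonal and is compact modulo simultaneous translations by $2\pi\Z^d$. For each such pair, the sequence
\[
\Theta(F^nX)-\Theta(F^nY)=M^n\big(\Theta(X)-\Theta(Y)\big),\qquad n\in\Z,
\]
is unbounded, because $\Theta$ is injective and $M$ is hyperbolic. As $\Theta-\mathrm{id}$ is bounded, $r_n>2r_0$ for some $n$. This is an open condition on the pair, so compactness gives \eqref{eq:double}.

Applying \eqref{eq:double} repeatedly along the orbit, we find integers $n_0=0,n_1,n_2,\dots$ with $|n_{j+1}-n_j|\le T_0$ and $r_{n_j}\ge2^jr_0$. They cannot all lie in the interval $(-T_-,T_+)$. The first $n_j$ outside it has $j\ge T/T_0$ and lies within distance $T_0$ of an endpoint. Hence
\[
\max\{r_{-T_-},r_{T_+}\}\ge L^{-T_0}2^{T/T_0}r_0,
\]
which is at least $8r_0$ for $T$ large.
\end{proof}

\begin{small}
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

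\bibitem{BT} V. Baladi and M. Tsujii, Dynamical determinants and spectrum for hyperbolic diffeomorphisms, \emph{Contemp. Math.} 469 (2008).

\bibitem{BNS} F. Benatti, H. Narnhofer, and G. L. Sewell, A non-commutative version of the Arnold cat map, \emph{Lett. Math. Phys.} 21 (1991).

\bibitem{BKL} M. Blank, G. Keller, and C. Liverani, Ruelle--Perron--Frobenius spectrum for Anosov maps, \emph{Nonlinearity} 15 (2002).

\bibitem{BDB} A. Bouzouina and S. De Bi\`evre, Equipartition of the eigenfunctions of quantized ergodic maps on the torus, \emph{Comm. Math. Phys.} 178 (1996).

\bibitem{Braun} D. Braun, Spectral properties of dissipative chaotic quantum maps, \emph{Chaos} 9 (1999).

\bibitem{CZ} C. Conley and E. Zehnder, The Birkhoff--Lewis fixed point theorem and a conjecture of V. I. Arnold, \emph{Invent. Math.} 73 (1983).

\bibitem{CT} H. D. Cornean and M. H. Thorn, Magnetic Weyl super calculus: Schatten-class properties, commutator criterion, and complete positivity, arXiv:2603.26455.

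\bibitem{DZ} S. Dyatlov and M. Zworski, Stochastic stability of Pollicott--Ruelle resonances, \emph{Nonlinearity} 28 (2015).

\bibitem{FNW} A. Fannjiang, S. Nonnenmacher, and L. Wo{\l}owski, Relaxation time of quantized toral maps, \emph{Ann. Henri Poincar\'e} 7 (2006), arXiv:math-ph/0406055.

\bibitem{FRS} F. Faure, N. Roy, and J. Sj\"ostrand, Semi-classical approach for Anosov diffeomorphisms and Ruelle resonances, \emph{Open Math. J.} 1 (2008).

\bibitem{Franks} J. Franks, Anosov diffeomorphisms on tori, \emph{Trans. Amer. Math. Soc.} 145 (1969).

\bibitem{GZ} J. Galkowski and M. Zworski, Classical--quantum correspondence in Lindblad evolution, with an appendix by Z. Huang and M. Zworski, arXiv:2403.09345.

\bibitem{GSS} I. Garc\'ia-Mata, M. Saraceno, and M. E. Spina, Classical decays in decoherent quantum maps, \emph{Phys. Rev. Lett.} 91 (2003), arXiv:nlin/0301025.

\bibitem{GL} S. Gou\"ezel and C. Liverani, Banach spaces adapted to Anosov systems, \emph{Ergodic Theory Dynam. Systems} 26 (2006).

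\bibitem{HRR} F. Hern\'andez, D. Ranard, and C. J. Riedel, Classical correspondence beyond the Ehrenfest time for open quantum systems with general Lindbladians, \emph{Comm. Math. Phys.} 406 (2025).

\bibitem{HRR2} F. Hern\'andez, D. Ranard, and C. J. Riedel, The threshold for quantum-classical correspondence is $D\sim\hbar^{4/3}$, arXiv:2512.17623.

\bibitem{LL22} G. Lee and M. Lein, A calculus for magnetic pseudodifferential super operators, \emph{J. Math. Phys.} 63 (2022).

\bibitem{LL25} G. Lee and M. Lein, A proof of $\mathfrak L^2$-boundedness for magnetic pseudodifferential super operators via matrix representations with respect to Parseval frames, arXiv:2405.19964.

\bibitem{LT} C. Liverani and M. Tsujii, Zeta functions and dynamical systems, \emph{Nonlinearity} 19 (2006).

\bibitem{Mane} R. Ma\~n\'e, Quasi-Anosov diffeomorphisms and hyperbolic manifolds, \emph{Trans. Amer. Math. Soc.} 229 (1977).

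\bibitem{Manning} A. Manning, There are no new Anosov diffeomorphisms on tori, \emph{Amer. J. Math.} 96 (1974).

\bibitem{MP} M. M\u antoiu and R. Purice, The magnetic Weyl calculus, \emph{J. Math. Phys.} 45 (2004).

\bibitem{Mori} T. Mori, Liouvillian-gap analysis of open quantum many-body systems in the weak dissipation limit, \emph{Phys. Rev. B} 109 (2024), arXiv:2311.10304.

\bibitem{Non} S. Nonnenmacher, Spectral properties of noisy classical and quantum propagators, \emph{Nonlinearity} 16 (2003), arXiv:nlin/0301014.

\bibitem{Pollicott} M. Pollicott, On the rate of mixing of Axiom A flows, \emph{Invent. Math.} 81 (1985).

\bibitem{Prosen} T. Prosen, Ruelle resonances in quantum many-body dynamics, \emph{J. Phys. A} 35 (2002).

\bibitem{Ruelle} D. Ruelle, Resonances of chaotic dynamical systems, \emph{Phys. Rev. Lett.} 56 (1986).

\bibitem{Simon} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., American Mathematical Society, 2005.

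\bibitem{SBJ} J. Slipantschuk, O. F. Bandtlow, and W. Just, Complete spectral data for analytic Anosov maps of the torus, \emph{Nonlinearity} 30 (2017).

\bibitem{Zworski} M. Zworski, \emph{Semiclassical Analysis}, American Mathematical Society, 2012.

\end{thebibliography}
\end{small}

\end{document}
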